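\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Runs}{\mathtt{Runs}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\select}{\mathit{select}}

\title{Compressed Representations of Permutations,\\ from a Heap of Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Barbay and Navarro showed how to store a permutation $\pi$ in space
  close to the entropy of its run lengths, while computing $\pi(i)$
  and $\pi^{-1}(i)$ quickly both in the worst case and on average.
  Their proofs build an optimal code tree and then repair its height.
  We give a proof that needs neither step: the $k$-th longest run is
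  placed at node $k$ of a binary heap. The only result it invokes is
  the standard compressed bitmap with rank and select.
\end{abstract}

\section{Introduction}

Compact data structures for strings and text
indexes~\cite{GMR06,Sad03} often store a permutation $\pi$ of
$[n]=\{1,\ldots,n\}$. An arbitrary permutation needs about $n\lg n$
bits,\footnote{We write $\lg$ for $\log_2$ and assume $n\ge2$. The
model is a RAM with words of $\Theta(\log n)$ bits. Bounds written
with $o(\cdot)$ hold as $n\to\infty$, uniformly over all permutations.}
but one made of a few ascending runs needs far fewer, because it is
determined by the way a merge sort interleaves those runs.

Barbay and Navarro~\cite[\S3.1]{BN09} turned this record of merges
into a data structure. Their main theorem concerns a permutation with
$\rho$ runs whose lengths have entropy $H$. It states that
\begin{equation}\label{eq:BN}
  n(2+H)(1+o(1))+\bigo(\rho\log n)
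\end{equation}
bits suffice to compute $\pi(i)$ and $\pi^{-1}(i)$ in time
$\bigo(1+\log\rho)$ for every $i$, and in average time $\bigo(1+H)$
for uniformly random $i$.

The difficulty lies in choosing the tree of merges. A balanced tree
misses the average time, and an optimal code tree misses the
worst-case time. The original proof and its later
version~\cite{BN13} both start from an optimal tree, rebalance its
deep parts, and bound the resulting loss.

We observe that the conflict disappears if runs may also sit at
internal nodes. Put the $k$-th longest run, of length $n_k$, at node
$k$ of a binary heap. Its depth is $\lfloor\lg k\rfloor$, and
\[
  k\le\rho \qquad\text{and}\qquad k\le n/n_k .
\]
The first inequality gives the worst-case time and the second gives
the average time. The space bound is a telescoping product.
Section~\ref{sec:heap} contains the whole proof. The bounds themselves
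are not new; our contribution is the shorter argument.

\section{Previous Work}\label{sec:previous}

\begin{definition}
  For positive integers $n_1,\ldots,n_r$ with sum $n$, the quantity
  $H(\langle n_1,\ldots,n_r\rangle)=\sum_k\frac{n_k}{n}\lg\frac{n}{n_k}$
  is called their \emph{entropy}.
\end{definition}

\paragraph{Succinct Encodings of Bitmaps}
For a bitmap $B$ and a bit $b$, let $\rank_b(B,x)$ count the copies of
$b$ in $B[1,x]$, and let $\select_b(B,x)$ be the position of the
$x$-th copy. Raman, Raman and Rao~\cite[Lemma~4.1]{RRR07} store any
bitmap with $m$ bits, $t$ of them zeros, in $\lg\binom mt+r(m)$ bits,
where $r(m)=\bigo(m\log\log m/\log m)$. Their structure answers
$B[x]$, $\rank_b$ and $\select_b$ in constant time for both values
of $b$.

Some of our bitmaps are short, so we restate the space in terms of
$n$. Let $\varepsilon=\sup_{m>\lg n}r(m)/m$, which is $o(1)$. Since
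$r(m)=\bigo(\log n)$ for $m\le\lg n$, any bitmap, together with a
pointer to it, takes at most
\begin{equation}\label{eq:bitmap}
  \lg\binom mt+\varepsilon m+\bigo(\log n)\quad\text{bits.}
\end{equation}
This is the only external result used in \S\ref{sec:heap}.

\paragraph{Encodings of Runs}
We know of three earlier proofs of the theorem.
\begin{itemize}
\item The original~\cite{BN09} builds a wavelet tree~\cite{GGV03} on
  the Hu--Tucker code of the run lengths, and cites the bound $H+2$
  on its average length. A rotation argument shows that weights decay
  geometrically in an optimal tree. Deep subtrees are then rebalanced
  and the added cost is estimated, with bounded $\rho$ treated
  separately.
\item The journal version~\cite{BN13} uses compressed bitmaps, a
  Huffman tree and its bound $H+1$. It limits the height by a theorem
  of Milidi\'u and Laber~\cite{ML01}, with the same case distinction.
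\item Barbay et al.~\cite{BCGNN14} reduce the problem to rank and
  select on a string. They partition its alphabet by frequency and
  combine multiary wavelet trees~\cite{FMMN07} with a structure for
  large alphabets~\cite{GMR06}.
\end{itemize}
The last two papers also obtain faster queries, and \cite{BN13}
obtains a smaller lower-order term. We do not pursue those
refinements.

The closest proof to ours is that of~\cite{BN13}, which already
remarks that compressed bitmaps give entropy space for any tree shape.
We keep its method for locating runs, and the navigation and
telescoping that go back to Grossi, Gupta and Vitter~\cite{GGV03}. The
heap replaces Huffman's algorithm, its entropy bound, the
height-limiting theorem, the case distinction and the stored tree
shape.

Related work on adaptive sorting gives simple merge orders of total
cost at most $n(H+2)$~\cite{MW18} and $n(H+3)$~\cite{Wil26}. These
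bounds control the average depth, but not the maximum depth in terms
of $\rho$.

\paragraph{Coding by Frequency Rank}
The inequality $k\le n/n_k$ and its consequence~\eqref{eq:rank} below
are classical; see Wyner~\cite{Wyn72} and Elias~\cite{Eli75}. In fact,
the bits that an element of run $k$ leaves along its path in our heap
are a rearrangement of the Elias $\gamma$-code of $k$, although the
proof does not use this. Wavelet trees have been combined with Elias
codes for random access~\cite{Kul14}, and a practical variant
in~\cite{BCGNN14} groups symbols by the logarithm of their frequency
rank. To our knowledge, the heap has not been used to prove the
present theorem.

\section{Compression Techniques}

We first prove the theorem. We then add a variant, not needed for that
proof, which reaches~\eqref{eq:BN} without compressing any bitmap.

\subsection{Heap on Runs}\label{sec:heap}

\begin{definition}
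  The \emph{runs} of $\pi$ are the maximal intervals of positions on
  which $\pi$ increases. We write $\rho$ for their number, $\Runs$ for
  the list of their lengths, and $H=H(\Runs)$.
\end{definition}

For example, the permutation
$(\mathit{4},\mathit{9},\mathbf{2},\mathbf{5},\mathbf{7},\mathbf{10},
\mathit{6},\mathbf{1},\mathbf{3},\mathbf{8})$
has $\rho=4$ and $\Runs=\langle2,4,1,3\rangle$.
Figure~\ref{fig:example} shows its encoding.

\begin{theorem}\label{thm:main}
  A permutation $\pi$ of $[n]$ with $\rho$ runs can be stored in
  $nH+o(n(1+H))+\bigo(\rho\log n)$ bits, and hence within the
  bound~\eqref{eq:BN}, so that $\pi(i)$ and $\pi^{-1}(i)$ take time
  $\bigo(1+\log\rho)$ for every $i\in[n]$. Averaged over a uniformly
  random $i\in[n]$, each takes time $\bigo(1+H)$.
\end{theorem}

\begin{proof}
Number the runs so that their lengths satisfy
$n_1\ge\cdots\ge n_\rho$. Then $kn_k\le n_1+\cdots+n_k\le n$, and so
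\begin{equation}\label{eq:rank}
  \sum_k n_k\lg k\;\le\;\sum_k n_k\lg\frac n{n_k}\;=\;nH .
\end{equation}
Let run $k$ occupy positions $p_k+1,\ldots,p_k+n_k$, and let $R_k$ be
its set of values. We read every set in increasing order, so
$\pi(p_k+x)$ is the $x$-th element of $R_k$.

\medskip\noindent\emph{Structure.}
View $1,\ldots,\rho$ as the nodes of a heap, where $k$ has children
$2k$ and $2k+1$ and depth $\lfloor\lg k\rfloor$. The values in the
subtree of $k$ form the disjoint union
\[
  U_k=R_k\cup U_{2k}\cup U_{2k+1},
  \qquad\text{with $U_k=\emptyset$ for $k>\rho$.}
\]
In particular $U_1=[n]$. For each $k\le\rho$ we store $p_k$ and two
bitmaps:
\begin{itemize}
\item $A_k$ has a bit for each element of $U_k$, equal to $0$ if the
  element is in $R_k$ and to $1$ otherwise;
\item $B_k$ has a bit for each element of $U_k\setminus R_k$, equal to
  $b$ if the element is in $U_{2k+b}$.
\end{itemize}
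We also store a bitmap $C[1,n]$ marking the first position of each
run, and an array $K$ of the run numbers from left to right. Position
$i$ then lies in run $K[\rank_1(C,i)]$. All bitmaps are stored as
in~\eqref{eq:bitmap}.

\medskip\noindent\emph{Queries.}
The inverse walks down the heap and the direct query walks up.
\begin{center}
\begin{tabular}{l@{\qquad\qquad}l}
  To compute $\pi^{-1}(i)$: & To compute $\pi(i)$:\\[3pt]
  $k\gets1$; \ $x\gets i$
    & $k\gets K[\rank_1(C,i)]$; \ $x\gets\select_0(A_k,i-p_k)$\\
  \textbf{while} $A_k[x]=1$:
    & \textbf{while} $k>1$:\\
  \quad $y\gets\rank_1(A_k,x)$; \ $b\gets B_k[y]$
    & \quad $b\gets k\bmod2$; \ $k\gets\lfloor k/2\rfloor$\\
  \quad $x\gets\rank_b(B_k,y)$; \ $k\gets2k+b$
    & \quad $x\gets\select_1(A_k,\select_b(B_k,x))$\\
  \textbf{return} $p_k+\rank_0(A_k,x)$
    & \textbf{return} $x$
\end{tabular}
\end{center}
On the left, $i$ is the $x$-th element of $U_k$ at every loop test.
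Indeed, if $A_k[x]=1$, then $i$ is the $y$-th element of
$U_k\setminus R_k$, and hence element number $\rank_b(B_k,y)$ of
$U_{2k+b}$. If $A_k[x]=0$, then $i$ is element number $\rank_0(A_k,x)$
of $R_k$, so the answer is correct. On the right, the same steps are
undone, so $\pi(i)$ is the $x$-th element of $U_k$ at every loop test.
At the root this says $\pi(i)=x$.

\medskip\noindent\emph{Time.}
A query on a position or a value of run $k$ makes
$\lfloor\lg k\rfloor\le\lg\rho$ iterations. Run $k$ has $n_k$
positions and $n_k$ values, so by~\eqref{eq:rank} either query makes
at most $H$ iterations on average.

\medskip\noindent\emph{Space.}
Let $u_k=|U_k|$. The binomial coefficients that~\eqref{eq:bitmap}
assigns to the bitmaps $A_k$ and $B_k$ multiply to
\[
  \prod_{k=1}^{\rho}\binom{u_k}{n_k}\binom{u_{2k}+u_{2k+1}}{u_{2k}}
  =\prod_{k=1}^{\rho}\frac{u_k!}{n_k!\,u_{2k}!\,u_{2k+1}!}
  =\frac{n!}{\prod_k n_k!}
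  \le\frac{n^n}{\prod_k n_k^{n_k}}=2^{nH}.
\]
The product telescopes because each node other than the root has
exactly one parent. The inequality holds because
$n!\prod_k(n_k^{n_k}/n_k!)$ is one term in the expansion of
$(n_1+\cdots+n_\rho)^n$. The coefficient of $C$ is
$\binom n\rho\le n^\rho$.

An element of $R_k$ has one bit at node $k$ and two at each proper
ancestor. By~\eqref{eq:rank}, the $A_k$ and $B_k$ therefore have total
length at most $n(1+2H)$, and $C$ adds $n$. Summing~\eqref{eq:bitmap}
over the $2\rho+1$ bitmaps, and adding $K$ and the $p_k$, gives at
most $nH+2\varepsilon n(1+H)+\bigo(\rho\log n)$ bits.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{cc|ll|ll}
  $k$ & $p_k$ & $R_k$ & $U_k$ & $A_k$ & $B_k$\\ \hline
  1 & 2 & $\{2,5,7,10\}$ & $[10]$ & \texttt{1011010110} & \texttt{001001}\\
  2 & 7 & $\{1,3,8\}$ & $\{1,3,6,8\}$ & \texttt{0010} & \texttt{0}\\
  3 & 0 & $\{4,9\}$ & $\{4,9\}$ & \texttt{00} & empty\\
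  4 & 6 & $\{6\}$ & $\{6\}$ & \texttt{0} & empty
\end{tabular}
\caption{The heap for $\pi=(4,9,2,5,7,10,6,1,3,8)$. The sets are not
  stored. The query $\pi^{-1}(8)$ moves from $(k,x)=(1,8)$ to $(2,4)$
  and returns $7+3=10$.}
\label{fig:example}
\end{figure}

As in~\cite{BN09}, writing down the bitmaps amounts to sorting, so we
recover the known bound for adaptive merge sort.

\begin{corollary}
  An array of $n$ keys whose run lengths have entropy $H$ can be
  sorted in time $\bigo(n(1+H))$.
\end{corollary}

\begin{proof}
Find the runs and order them by length with a counting sort, in time
$\bigo(n)$. For $k=\rho,\ldots,1$, merge $U_{2k}$ with $U_{2k+1}$, and
merge the result with $R_k$. Each merging step corresponds to one bit
of $B_k$ or $A_k$, so there are at most $n(1+2H)$ steps.
\end{proof}

\subsection{Plain Bitmaps}\label{sec:plain}

The structure of~\cite{BN09} uses only \emph{plain} bitmaps. These
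keep their $m$ bits verbatim and add an index of size sublinear in $m$
for constant-time rank and select~\cite{Cla96,Mun96}. As
in~\eqref{eq:bitmap}, each takes $m(1+o(1))+\bigo(\log n)$ bits. With
such bitmaps our heap takes $n(1+2H)$ bits for the $A_k$ and $B_k$ at
worst, so compression saves only a constant factor.

If plain bitmaps are required, one can move the runs to leaves and
still avoid optimal trees and rebalancing. We use a Shannon code
smoothed towards the uniform distribution, a known device (see
Gagie~\cite{Gag07}).

\begin{proposition}
  The space~\eqref{eq:BN} and the query times of
  Theorem~\ref{thm:main} can be achieved with plain bitmaps only.
\end{proposition}

\begin{proof}
Keep the numbering of the runs and let
$\ell_k=1+\lceil\lg\min(\rho,n/n_k)\rceil$. Then
\[
  \sum_k2^{-\ell_k}\le\frac12\sum_k\Bigl(\frac1\rho+\frac{n_k}n\Bigr)=1 .
\]
As in the usual proof of Kraft's inequality, lay intervals of lengths
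$2^{-\ell_1}\ge\cdots\ge2^{-\ell_\rho}$ end to end from $0$. Each
starts at a multiple of its own length. They are thus disjoint nodes
of the binary tree of dyadic subintervals of $[0,1)$. Keep these nodes
and their ancestors, and contract nodes with one child. The resulting
tree has $2\rho-1$ nodes, and its $k$-th leaf has depth at most
$\ell_k$. Store it with parent and child pointers.

Put $R_k$ at leaf $k$. Each internal node $v$ gets a bitmap $B_v$ that
gives, for each value below $v$ in increasing order, the child holding
it. These bitmaps have total length at most $\sum_k n_k\ell_k<n(2+H)$,
which yields~\eqref{eq:BN}.

For $\pi^{-1}(i)$, start at the root with $x=i$. At an internal node
$v$, set $b\gets B_v[x]$ and $x\gets\rank_b(B_v,x)$, and move to child
$b$. At leaf $k$, return $p_k+x$. For $\pi(i)$ with $i$ in run $k$,
start at leaf $k$ with $x=i-p_k$ and undo these steps with
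$\select_b$. In both cases the value concerned is the $x$-th one below
the current node. The number of steps is at most $\ell_k<2+\lg\rho$,
and less than $2+H$ on average.

It remains to find the run containing $i$ without $C$. List the runs
from left to right with their starting positions and leaves. Cut $[n]$
into at most $\rho$ blocks of at most
$\lceil n/\rho\rceil\le2n/\rho$ positions, and record for block $j$
the range of the $s_j$ runs that meet it. This takes
$\bigo(\rho\log n)$ bits. A binary search in that range takes time
$\bigo(1+\log s_j)$, which is $\bigo(1+\log\rho)$. Since
$\sum_j s_j\le2\rho$, its average time is
$\bigo(\frac2\rho\sum_j s_j)=\bigo(1)$.
\end{proof}

\section{Applications}

The encodings of~\cite{BN09} for strict runs and for shuffled
upsequences use the main theorem only through its statement, so the
heap can be substituted in both. For the inverted indexes considered
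there, the heap also gives a query time in terms of the frequency rank
of a word.

\begin{corollary}
  Let $T[1,n]$ be a text in which each word of $[\rho]$ occurs, and
  let $H_0$ be the entropy of the word frequencies. Then $T$ can be
  stored in $nH_0+o(n(1+H_0))+\bigo(\rho\log n)$ bits so that the
  $j$-th occurrence of the $k$-th most frequent word is found in time
  $\bigo(1+\log k)$. Reading an entry $T[i]$ that holds this word
  takes the same time.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} never uses that runs are maximal.
It therefore applies to the concatenation $\pi$ of the increasing
lists of occurrences, with each list taken as one run. The $j$-th
occurrence of the word of rank $k$ is $\pi(p_k+j)$, and the query
$\pi^{-1}(i)$ stops at the node of the word $T[i]$. Two tables of
$\rho$ entries convert between words and ranks.
\end{proof}

\section{Conclusion}

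With compressed bitmaps, the shape of the tree affects only the query
time and a lower-order term of the space. Both tolerate a constant
factor in the depths, so an optimal tree is more than the theorem
needs. A heap, whose shape depends on $\rho$ alone, meets the
worst-case and average bounds together once the runs are entered from
longest to shortest.

\end{document}
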